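\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Vitushkin's Conjecture for Almost Every Image]{Vitushkin's Conjecture for Almost Every $C^1$ Image of a Compact Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
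\keywords{Favard length, analytic capacity, Menger curvature, prevalence, Riesz capacity}
\subjclass[2020]{28A75, 30C85 (primary); 28A80, 31B15 (secondary)}

\begin{abstract}
The Favard length of a compact planar set is the mean length of its orthogonal projections. The open half of Vitushkin's conjecture asserts that positive Favard length forces positive analytic capacity $\gamma$. We prove this implication for almost every $C^1$ image, in the sense of prevalence, of every compact set. Quantitatively, if $\gamma(E)<A$, then there is a random diffeomorphism $\phi$ with $\|D\phi-I\|\le\eta$ for which every projection of $\phi(E)$ has expected length $O(A/\eta)$. The proof combines Tolsa's dual description of $\gamma$, a degenerate length metric, and a branching estimate. For uniformly disconnected sets in $\R^d$ we find the exact threshold: almost every $C^1$ map into $\R^k$ has null image if and only if the Riesz $k$-capacity vanishes. We do not prove the conjecture for unperturbed sets. We show that it is equivalent to our qualitative result with $C^1$ replaced by $C^{1,\omega}$, for any fixed modulus of continuity $\omega$.
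\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$. For $\theta\in\mathbb S^{d-1}$ put $\pi_\theta(x):=x\cdot\theta$, and let $\sigma$ be the uniform probability measure on the sphere. The \emph{Favard length} of a compact set $E\subset\R^d$ is
\[
\Fav(E):=\int_{\mathbb S^{d-1}}|\pi_\theta(E)|\,d\sigma(\theta).
\]
Among sets of finite length, it vanishes exactly on the purely unrectifiable ones, by the Besicovitch--Federer theorem \cite[Theorem 18.1]{Mat95}. Quantitative forms of this fact have been studied at length for self-similar sets; see \cite{PS02,NPV} and the recent power laws of Marshall \cite{Mar}.

Much of the motivation comes from complex analysis. The \emph{analytic capacity} of a compact set $E\subset\R^2=\mathbb C$ is $\gamma(E):=\sup|f'(\infty)|$, where $f$ ranges over the functions analytic off $E$ with $|f|\le1$. It vanishes exactly when $E$ is removable for bounded analytic functions. Vitushkin conjectured in the 1960s that $\gamma$ and $\Fav$ have the same null sets. This is true for sets of finite length, by theorems of Calder\'on \cite{Cal} and David \cite{David}. Mattila \cite{Mat86} showed that it fails in general, and Jones and Murai \cite{JM} found a non-removable set of zero Favard length. What remains is the implication
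\begin{equation}\label{eq:V}
\Fav(E)>0\quad\Longrightarrow\quad\gamma(E)>0,
\end{equation}
together with its quantitative form
\begin{equation}\label{eq:QV}
\Fav(E)\le C\gamma(E).
\end{equation}
Both are open; see \cite{CT} and \cite[Question 5.5]{To26}.

We prove \eqref{eq:V} for almost every $C^1$ image of an arbitrary compact set. We do not prove \eqref{eq:V} itself.

\subsection{The conjecture for almost every image}
Let $\X_{d,k}$ be the Banach space of $C^1$ maps $f:\R^d\to\R^k$ with bounded derivative, normed by $|f(0)|+\sup\|Df\|$. Following Hunt, Sauer and Yorke \cite{HSY}, a Borel set $\mathcal S\subset\X_{d,k}$ is \emph{prevalent} if there is a random element $h$, with values in a compact set, such that $f+h\in\mathcal S$ almost surely for each fixed $f$. We then say that \emph{almost every} map lies in $\mathcal S$. In finite dimensions this is the usual Lebesgue notion. The bilipschitz $C^1$ diffeomorphisms of the plane form an open subset of $\X_{2,2}$.

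\begin{theorem}\label{thm:main}
Let $E\subset\R^2$ be compact. If $\gamma(E)=0$, then $\Fav(\phi(E))=0$ for almost every $\phi\in\X_{2,2}$, and also for a residual set of $\phi$. Consequently, for any compact $E$ and almost every bilipschitz $C^1$ diffeomorphism $\phi$,
\[
\Fav(\phi(E))>0\quad\Longrightarrow\quad\gamma(\phi(E))>0 .
\]
\end{theorem}

The second assertion follows from the first because bilipschitz maps preserve removability \cite{To05}. The inequality \eqref{eq:QV} also holds after perturbation, in each direction separately.

\begin{theorem}\label{thm:quant}
Let $E\subset\R^2$ be compact, $A>\gamma(E)$ and $0<\eta\le1/2$. There is a random $C^\infty$ diffeomorphism $\phi$ with $\sup\|D\phi-I\|\le\eta$ such that
\[
\E\,|\pi_\theta(\phi(E))|\le CA/\eta\qquad\text{for every }\theta\in\mathbb S^1,
\]
where $C$ is absolute. In particular, if $\Fav(\phi(E))\ge m$ for all smooth diffeomorphisms with $\sup\|D\phi-I\|\le\eta$, then $\gamma(E)\ge\eta m/C$.
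\end{theorem}

Earlier progress on \eqref{eq:V} assumes something about the projections or about the structure of $E$. Chang and Tolsa \cite{CT} assume that $E$ carries a measure with $L^2$ projections over an arc of directions. That hypothesis survives perturbation, so their theorem follows from ours (Subsection \ref{subsec:CT}). D\k{a}browski and Villa \cite{DV} assume plenty of big projections. D\k{a}browski \cite{Dab} assumes uniformly large Favard length. Jia, Mangiapanello, Marshall and Risner \cite{JMMR} prove a superlinear form of \eqref{eq:QV} for neighbourhoods of certain self-similar sets.

The closest result is due to Chang, D\k{a}browski and Del Nin \cite{CDD}. They prove \eqref{eq:QV} in expectation for Cantor sets whose discs are rotated at random. Theorem \ref{thm:quant} supplies a randomization of this kind for every compact set, with no assumption of separation, density or size. Perturbations of purely unrectifiable sets have also been studied in the sense of Baire category, under a finite measure hypothesis \cite{Bate} or after discarding a null set of a given measure \cite{Tak}.

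\subsection{An exact threshold in all dimensions}
A \emph{$t$-component} of $E$ is an equivalence class of points joined by chains in $E$ with steps at most $t$. The set $E$ is \emph{uniformly disconnected} if there is $D\ge1$ such that, for all $t>0$, each $t$-component has diameter at most $Dt$. Every strongly separated self-similar set has this property. The \emph{Riesz capacity} $\Capa_k(E)$ is the supremum of $(\iint|x-y|^{-k}d\nu\,d\nu)^{-1}$ over probability measures $\nu$ on $E$.

\begin{theorem}\label{thm:threshold}
Let $E\subset\R^d$ be compact and uniformly disconnected, and let $1\le k\le d$. If $\Capa_k(E)=0$, then $|f(E)|=0$ for almost every $f\in\X_{d,k}$. If $\Capa_k(E)>0$, then $|f(E)|>0$ for almost every $f\in\X_{d,k}$.
\end{theorem}

The second half is the classical energy argument; compare \cite{Mat90,HK}. The first half is its converse. Converses of this type were known for particular random Cantor sets \cite{PS02,PS05,CSS,CDD}.

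\subsection{Smoother perturbations}
The smoothness in Theorem \ref{thm:main} cannot be improved without settling the conjecture. Given a modulus of continuity $\omega$, say that $\phi$ is $C^{1,\omega}$ if $\|D\phi(x)-D\phi(y)\|\le C_\phi\,\omega(|x-y|)$ for all $x,y$.

\begin{theorem}\label{thm:equiv}
Fix a modulus of continuity $\omega$. The following are equivalent.
\begin{enumerate}
\item The implication \eqref{eq:V} holds for all compact $E\subset\R^2$.
\item The inequality \eqref{eq:QV} holds for all compact $E\subset\R^2$, with an absolute constant.
\item Each compact $E\subset\R^2$ with $\gamma(E)=0$ has $\Fav(\phi(E))=0$ for at least one bilipschitz $C^{1,\omega}$ diffeomorphism $\phi$.
\end{enumerate}
\end{theorem}

\subsection{Main results summary}
Our most general planar result is Theorem \ref{thm:planar}, in which $\pi_\theta$ is replaced by an arbitrary Lipschitz function. Its counterpart for uniformly disconnected sets is Theorem \ref{thm:disconnected}.

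The mechanism is as follows. A set of small capacity cannot fill most of any curve. Hence the core of a square can be displaced, relative to its boundary, by a Lipschitz function that is constant on each of the much smaller squares covering the set. Gradients then do not accumulate, so the displacement can be repeated at many scales with independent signs. A repetition at linear density $\tau$ acts like a resistance $\eta^2\tau$ in a branching network. Small analytic capacity provides roughly $\tau^{-2}$ repetitions at some density $\tau$, which is more than enough.

\subsection{Outline of the paper}
Section \ref{sec:general} states the general estimates and deduces Theorems \ref{thm:main}--\ref{thm:threshold} from them. Section \ref{sec:gap} proves the branching estimate. Section \ref{sec:curvature} builds the required trees from Menger curvature. Section \ref{sec:disconnected} treats uniformly disconnected sets, and Section \ref{sec:smooth} proves Theorem \ref{thm:equiv}. Section \ref{sec:exponent} sums over the densities, which completes the planar proof, and gives two examples.

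\section*{Notation and Standing Assumptions}
\begin{itemize}
\item We write $|X|$ for Lebesgue measure, $\cH^1$ for length, $B(x,r)$ for an open ball and $e_1$ for the first coordinate vector.
\item Measures are finite, positive and Borel. The total mass of $\mu$ is $\|\mu\|$.
\item We write $X\lesssim Y$ for $X\le CY$. In Section \ref{sec:curvature} and Subsection \ref{subsec:sum} these constants are absolute.
\item A random function is \emph{simple} if it takes finitely many values.
\end{itemize}

\section{Analytic Capacity and Random Lipschitz Images}\label{sec:general}

\subsection{The curvature potential}
Let $c(x,y,z)$ be the reciprocal of the circumradius of $x,y,z\in\R^2$, with value $0$ for collinear or coincident points. For a measure $\mu$ define
\[
M\mu(x):=\sup_{r>0}\frac{\mu(B(x,r))}r,\qquad
c_\mu(x)^2:=\iint c(x,y,z)^2\,d\mu(y)\,d\mu(z),\qquad
U_\mu:=M\mu+c_\mu .
\]
The potential $U_\mu$ is monotone in $\mu$ and homogeneous of degree one. Our main external input combines \cite[Section 3]{To02} with \cite[Theorem 1.1]{To03}; see also \cite[Chapters 4 and 6]{To14}.

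\begin{theorem}[Tolsa]\label{thm:tolsa}
There is an absolute constant $C_T\ge1$ such that every compact $E\subset\R^2$ satisfies
\[
C_T^{-1}\gamma(E)\le\inf\{\|\mu\|:U_\mu(x)\ge1\text{ for all }x\in E\}\le C_T\,\gamma(E).
\]
\end{theorem}

We also use the classical bound $\gamma(\Gamma)\ge\diam(\Gamma)/4$ for connected compact $\Gamma$. In Section \ref{sec:smooth} we use the outer regularity of $\gamma$ \cite[Proposition 1.7]{To14} and its semiadditivity $\gamma(\bigcup E_i)\lesssim\sum\gamma(E_i)$ \cite{To03}.

\subsection{The general estimates}

\begin{theorem}\label{thm:planar}
Let $E\subset\R^2$ be compact, $A>\gamma(E)$ and $0<\eta\le1/2$. There is a simple random $C^\infty$ function $h$ with $|\nabla h|\le\eta$ such that
\[
\E\,|(P+h)(E)|\le CA/\eta
\]
for every $1$-Lipschitz $P:\R^2\to\R$, where $C$ is absolute.
\end{theorem}

\begin{theorem}\label{thm:disconnected}
Let $E\subset\R^d$ be compact and uniformly disconnected with constant $D$. Let $1\le k\le d$, $A>\Capa_k(E)$ and $0<\eta\le1/2$. There is a simple random $C^\infty$ function $h$ with $|\nabla h|\le\eta$ such that
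\[
\E\,|(P+he_1)(E)|\le C_{k,D}\,A/\eta^2
\]
for every $1$-Lipschitz $P:\R^d\to\R^k$.
\end{theorem}

In both statements the law of $h$ does not depend on $P$. Both extend to $L$-Lipschitz $P$, with $L\ge1$, at the cost of a power of $L$: apply them with $\eta/L$ and multiply $h$ by $L$.

\subsection{Reduction to the general estimates}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Let $h^1,h^2$ be independent copies of the function from Theorem \ref{thm:planar}, taken for $L=2$ and with gradient at most $\eta/2$. Put $\phi:=\mathrm{id}+(h^1,h^2)$. Given $\theta$, assume by symmetry that $|\theta_1|\ge1/\sqrt2$. Then $\pi_\theta\circ\phi=\theta_1(P+h^1)$, where $P:=(\pi_\theta+\theta_2h^2)/\theta_1$ is $2$-Lipschitz. Condition on $h^2$ and apply the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and the first half of Theorem \ref{thm:threshold}]
Take $k=1$ in the planar case. Since the relevant capacity vanishes, there are independent simple random smooth functions $h_n$ with $h_n(0)=0$, $|\nabla h_n|\le2^{-n}$, and
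\[
\E\,|(P+h_ne_1)(E)|\le1/n\qquad\text{for all $n$-Lipschitz }P:\R^d\to\R^k.
\]
The sum $h:=\sum_nh_n$ takes values in a compact subset of $\X_{d,1}$. Let $P$ be any Lipschitz map. For large $n$ the map $P+\sum_{m\ne n}h_me_1$ is $n$-Lipschitz, so conditioning gives $\E|(P+he_1)(E)|\le1/n$. Hence
\begin{equation}\label{eq:null}
|(P+he_1)(E)|=0\quad\text{almost surely}.
\end{equation}
The function $f\mapsto|f(E)|$ is upper semicontinuous, hence Borel. This proves the first half of Theorem \ref{thm:threshold}.

Now let $f\in\X_{2,2}$. If $\theta_1\ne0$, then $\pi_\theta\circ(f+he_1)=\theta_1(h+\pi_\theta\circ f/\theta_1)$. By \eqref{eq:null} and Fubini's theorem, $\Fav((f+he_1)(E))=0$ almost surely. So $\{\phi:\Fav(\phi(E))=0\}$ is prevalent. It is dense, because $h$ may be replaced by $\varepsilon h$, and it is a $G_\delta$ by upper semicontinuity.
\end{proof}

For lower bounds we use an elementary inequality. If $f:E\to\R^k$ is continuous and $\nu$ is a probability measure on $E$, then
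\begin{equation}\label{eq:pairs}
|f(E)|\gtrsim_k\Bigl(\liminf_{r\to0}r^{-k}(\nu\times\nu)\{(x,y):|f(x)-f(y)|\le r\}\Bigr)^{-1}.
\end{equation}
To see this, apply Cauchy--Schwarz over the grid cubes of diameter $r$ that meet $f(E)$. Their total volume tends to $|f(E)|$.

\begin{proof}[Proof of the second half of Theorem \ref{thm:threshold}]
Choose $\nu$ with finite $k$-energy, and let $T$ be uniformly distributed in the unit ball of $k\times d$ matrices. For fixed $f$, the probability that $|(f+T)(x)-(f+T)(y)|\le r$ is $O(r^k|x-y|^{-k})$. By Fatou's lemma, the lower limit in \eqref{eq:pairs} for $f+T$ is almost surely finite.
\end{proof}

\section{The Counting Function of a Gap System}\label{sec:gap}

This section contains the probabilistic part of the argument. It is modelled on Lyons's estimate for percolation on trees \cite{Lyons}, which Peres and Solomyak brought to the Favard length problem \cite{PS02}. Here the randomness comes from Lipschitz displacements, and the cells need not be separated.

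\subsection{Cells and displacements}

\begin{definition}
A \textbf{gap system} with constant $\kappa\in(0,1]$ is a finite forest of nonempty Borel sets $Q\subset\R^d$, called \textbf{cells}, each with a size $\ell(Q)>0$. Some of the childless cells are designated \textbf{terminal}. We require the following.
\begin{enumerate}
\item Every cell has $\diam Q\le2\ell(Q)$. The roots are pairwise disjoint. The children of $Q$ are pairwise disjoint subsets of $Q$ of size at most $\ell(Q)$.
\item Each non-terminal cell $Q$ carries a $1$-Lipschitz \textbf{gap function} $\varphi_Q:\R^d\to[0,\infty)$, which vanishes off $Q$ and is constant on each child of $Q$.
\end{enumerate}
A child $Q'$ of $Q$ is \textbf{central} if the value $\varphi_Q(Q')$ is at least $\kappa\ell(Q)$.
\end{definition}

Given $0<\eta\le1$ and independent fair signs $\xi_Q$, define
\begin{equation}\label{eq:h}
h:=\eta\sum_{Q\text{ non-terminal}}\xi_Q\varphi_Q .
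\end{equation}
The gradient of $\varphi_Q$ vanishes almost everywhere outside the set obtained by removing from $Q$ its children. These sets are pairwise disjoint. Hence $h$, and every partial sum in \eqref{eq:h}, is $\eta$-Lipschitz, whatever the depth of the forest. Moreover, $h$ is constant on each terminal cell.

Fix a point $x_Q$ in each cell and a $2$-Lipschitz map $P:\R^d\to\R^k$. For terminal $T$, let $B_T$ be the closed ball with centre $(P+he_1)(x_T)$ and radius $5\ell(T)$. If $\tilde h$ is a mollification of $h$ at a scale below the size of every cell, then $|\nabla\tilde h|\le\eta$ and
\begin{equation}\label{eq:mollify}
(P+\tilde he_1)(T)\subset B_T .
\end{equation}

\subsection{The branching estimate}

\begin{proposition}\label{prop:branch}
There are constants $C_0=C_0(k)\ge1$ and $c_0=c_0(k,\kappa)\in(0,1]$, and numbers $y(Q)\ge0$, with the following properties.
\begin{enumerate}
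\item If $T$ is terminal, then $y(T)\le C_0\ell(T)^k$.
\item If $Q$ is non-terminal and $a$ is the sum of $y$ over its central children, then
\[
y(Q)\le\sum_{Q'\text{ non-central child}}y(Q')+g_Q(a),\qquad
g_Q(a):=a-\frac{c_0\eta^2a^2}{\ell(Q)^k+a}.
\]
\item $\E\bigl|\bigcup_{T\text{ terminal}}B_T\bigr|\le2\sum_{Q\text{ root}}y(Q)$.
\end{enumerate}
The function $g_Q$ is nondecreasing on $[0,\infty)$.
\end{proposition}

\begin{proof}
The last assertion holds because $c_0\eta^2\le1$.

\emph{Step 1: the counting function.} Let $h_Q$ be the part of \eqref{eq:h} indexed by $Q$ and its descendants. Let $Z_Q(s)$ be the number of terminal cells $T\subset Q$ with
\[
|s-P(x_T)-h_Q(x_T)e_1|\le5\ell(T).
\]
Define
\[
Y_Q(s):=-\log\E\,e^{-Z_Q(s)},\qquad y(Q):=\int_{\R^k}Y_Q(s)\,ds .
\]
For terminal $T$, the function $Y_T$ is the indicator of a ball, which gives (1). Since $h_Q$ vanishes off $Q$, we have $|h_Q|\le2\ell(Q)$. So, for every choice of signs, $Z_Q$ is supported in the closed ball $J$ with centre $p:=P(x_Q)$ and radius $11\ell(Q)$.

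\emph{Step 2: the recursion.} Let $Q$ be non-terminal. Distinct children involve independent signs, so
\[
Y^\pm(s):=-\log\E\bigl[e^{-Z_Q(s)}\mid\xi_Q=\pm1\bigr]
=\sum_{Q'\text{ child}}Y_{Q'}\bigl(s\mp\eta\varphi_Q(Q')e_1\bigr).
\]
Both functions are supported in $J$ and have integral $\sum y(Q')$. With $u:=|Y^+-Y^-|/2$,
\begin{equation}\label{eq:logcosh}
Y_Q=-\log\frac{e^{-Y^+}+e^{-Y^-}}2=\frac{Y^++Y^-}2-\log\cosh u .
\end{equation}
The two functions have different first moments:
\[
\int(s_1-p_1)(Y^+-Y^-)\,ds=2\eta\sum_{Q'}\varphi_Q(Q')y(Q')\ge2\eta\kappa\ell(Q)a .
\]
Hence $\int_Ju\ge b:=\eta\kappa a/11$. Integrating $\tanh v\ge v/(1+v)$ gives $\log\cosh v\ge v^2/(2+2v)$ for $v\ge0$. By Jensen's inequality,
\[
\int_J\log\cosh u\ge|J|\log\cosh\frac b{|J|}\ge\frac{b^2}{2(|J|+b)}\ge\frac{c_0\eta^2a^2}{\ell(Q)^k+a}.
\]
Integrating \eqref{eq:logcosh} proves (2).

\emph{Step 3: the roots.} Put $Z:=\sum_{Q\text{ root}}Z_Q$, so that $\bigcup B_T=\{Z\ge1\}$. We have $\mathbf 1_{\{Z\ge1\}}\le2(1-e^{-Z})$. By independence,
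\[
1-\E\,e^{-Z}=1-\exp\Bigl(-\sum_{Q\text{ root}}Y_Q\Bigr)\le\sum_{Q\text{ root}}Y_Q .
\]
Integration in $s$ gives (3).
\end{proof}

\section{Curvature and Chains of Squares}\label{sec:curvature}

Throughout this section $d=2$, $k=1$, and $\mu$ is a fixed measure. We put
\[
\Lambda:=6400\,C_T,\qquad\kappa:=(100\,C_T)^{-1}.
\]

\subsection{Admissible squares}
For $\alpha\in\{0,1/3\}^2$, consider the shifted dyadic grid
\[
\mathscr D^\alpha:=\bigl\{2^{-n}\bigl([0,1)^2+m+(-1)^n\alpha\bigr):n\in\mathbb Z,\ m\in\mathbb Z^2\bigr\}.
\]
Two squares of the same grid are nested or disjoint. Let $\ell(Q)$ be the side length of $Q$, and let $\core(Q)$ be the set of points of $Q$ at distance at least $\ell(Q)/10$ from $\partial Q$.

At each dyadic side length $\ell$, every point lies at distance at least $\ell/6$ from the boundary of its square in one of the four grids. Hence, for every $x$ and every $r=2^{-n}$, one of the grids contains a square $Q$ with
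\begin{equation}\label{eq:third}
\ell(Q)=16r,\qquad B(x,r)\subset\core(Q),\qquad\overline Q\subset B(x,32r).
\end{equation}

\begin{definition}
Let $\tau>0$. A square $Q$ is \textbf{$\tau$-admissible} if
\[
\mu(\core(Q))\ge\tau\ell(Q)/32\qquad\text{and}\qquad\mu(Q)\le64\tau\ell(Q).
\]
We write $Q'\prec Q$ if $Q'\subsetneq Q$ and $U_{\mu|_Q}\ge\Lambda\tau$ on $\overline{Q'}$. A \textbf{$\tau$-chain} of length $N$ is a sequence $Q_N\prec\dots\prec Q_1$ of $\tau$-admissible squares from one grid.
\end{definition}

\subsection{Gap functions from small capacity}
The next function is a distance in a metric that ignores a given set. Similar constructions appear as width functions in \cite{ACP} and as locally flat functions in \cite{AGPP}.

\begin{lemma}\label{lem:gap}
Let $Q$ be $\tau$-admissible, and let $\mathscr F$ be a finite family of squares $Q'\prec Q$. There is a $1$-Lipschitz function $\varphi_Q\ge0$ which vanishes off $Q$, is constant on each member of $\mathscr F$, and is at least $\kappa\ell(Q)$ on $\core(Q)$.
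\end{lemma}

\begin{proof}
Let $F$ be the union of the closures of the members of $\mathscr F$. Define
\[
\varphi_Q(x):=\inf_\Gamma\cH^1(\Gamma\setminus F),
\]
where $\Gamma$ ranges over polygonal paths from $x$ to a point outside $Q$. This function vanishes off $Q$. Appending a segment to $\Gamma$ shows that it is $1$-Lipschitz and constant on each square of $\mathscr F$.

Write $\ell:=\ell(Q)$, and suppose that a path $\Gamma$ starting in $\core(Q)$ has $\cH^1(\Gamma\setminus F)\le\kappa\ell$. Put
\[
\nu:=\frac{\mu|_Q}{\Lambda\tau}+\cH^1|_{\Gamma\setminus F}.
\]
On $F$ we have $U_\nu\ge1$, by the definition of $\prec$. At a point of $\Gamma\setminus F$, small balls miss the closed set $F$, so $M\nu\ge1$ there. Thus $U_\nu\ge1$ on all of $\Gamma$. Since $\diam\Gamma\ge\ell/10$, Theorem \ref{thm:tolsa} gives
\[
\frac\ell{40}\le\gamma(\Gamma)\le C_T\|\nu\|\le C_T\Bigl(\frac{64}\Lambda+\kappa\Bigr)\ell=\frac\ell{50},
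\]
a contradiction.
\end{proof}

\subsection{The estimate at a single density}

\begin{proposition}\label{prop:level}
Suppose we are given finitely many $\tau$-chains of length $N$, all in one grid. There is a gap system with constant $\kappa$ whose terminal cells cover the smallest square of each chain, and for which
\[
\E\Bigl|\bigcup_{T\text{ terminal}}B_T\Bigr|\lesssim\frac{\|\mu\|}{\eta^2\tau N}
\]
for every $0<\eta\le1$ and every $2$-Lipschitz $P:\R^2\to\R$.
\end{proposition}

\begin{proof}
\emph{Step 1: the forest.} Let $\mathscr A$ be the finite family of all squares in the given chains. Generation $1$ consists of the maximal members of $\mathscr A$ under inclusion. If $Q$ has generation $n<N$, its children are the maximal members of $\{Q'\in\mathscr A:Q'\prec Q\}$. The terminal cells are those of generation $N$. Lemma \ref{lem:gap} supplies the gap functions, and every child that meets $\core(Q)$ is central.

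Let $Q_N\prec\dots\prec Q_1$ be one of the chains. We claim that $Q_n$ lies in a cell of generation $n$. This is clear for $n=1$. If $n<N$ and $Q_n$ lies in a cell $R$ of generation $n$, then $U_{\mu|_R}\ge U_{\mu|_{Q_n}}\ge\Lambda\tau$ on $\overline{Q_{n+1}}$. So $Q_{n+1}\prec R$, and $Q_{n+1}$ lies in a child of $R$. This proves the claim, and with it the covering property.

\emph{Step 2: the recursion.} For a small absolute constant $c_1>0$, define $w_n$ by
\[
\frac1{w_n}:=\frac\tau{32C_0}+c_1\eta^2\tau(N-n).
\]
We show by downward induction that $y(Q)\le w_n\mu(Q)$ for each cell of generation $n$. For $n=N$, admissibility gives $y(Q)\le C_0\ell(Q)\le w_N\mu(Q)$.

Let $Q$ have generation $n<N$, and write $w:=w_{n+1}$ and $\ell:=\ell(Q)$. Let $Q^*$ be the union of $\core(Q)$ and the central children. The other children lie in $Q\setminus Q^*$. Put $a^*:=w\mu(Q^*)$. Proposition \ref{prop:branch}(2), the inductive hypothesis and the monotonicity of $g_Q$ give
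\[
y(Q)\le w\mu(Q\setminus Q^*)+g_Q(a^*)=w\mu(Q)-\frac{c_0\eta^2(a^*)^2}{\ell+a^*}.
\]
By admissibility, $w\tau\ell/32\le a^*\le64w\tau\ell\le2048\,C_0\ell$. The subtracted term is therefore $\gtrsim\eta^2w^2\tau^2\ell\gtrsim\eta^2w^2\tau\mu(Q)$. If $c_1$ is small enough, then
\[
y(Q)\le(w-c_1\eta^2\tau w^2)\mu(Q)\le\frac w{1+c_1\eta^2\tau w}\,\mu(Q)=w_n\mu(Q).
\]

The roots are disjoint and $w_1\lesssim(\eta^2\tau N)^{-1}$. Proposition \ref{prop:branch}(3) finishes the proof.
\end{proof}

\subsection{Long chains from large curvature}
We first record a standard stability property of curvature; compare the proof of \cite[Lemma 4.1]{To03}.

\begin{lemma}\label{lem:stable}
There is an absolute constant $C_1$ such that, for every measure $\nu$, every $t>0$, and all $x,x'$ with $|x-x'|\le32t$,
\[
\Bigl(\iint_{\max(|y-x|,|z-x|)\ge t}c(x,y,z)^2\,d\nu(y)\,d\nu(z)\Bigr)^{1/2}\le C_1U_\nu(x').
\]
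\end{lemma}

\begin{proof}
Put $m:=M\nu(x')$. For $s\ge t$ we have $\nu(B(x,s))\le33ms$, and so
\[
\int_{|y-x|\ge t}|y-x|^{-2}\,d\nu(y)\lesssim m/t .
\]
The circumradius is at least half of each side, so
\begin{equation}\label{eq:cbound}
c(x,y,z)\le2/\max(|y-x|,|z-x|).
\end{equation}
Hence the pairs with $\min(|y-x|,|z-x|)<64t$ contribute $\lesssim mt\cdot m/t=m^2$ to the double integral.

For the other pairs, let $L$ be the line through $y$ and $z$. We have $|x'-y|\le\frac32|x-y|$, and likewise for $z$. Therefore
\[
c(x,y,z)=\frac{2\dist(x,L)}{|x-y||x-z|}\le\frac94\,c(x',y,z)+\frac{64t}{|x-y||x-z|}.
\]
On this set of pairs, the right side has $L^2(\nu\times\nu)$ norm $\lesssim c_\nu(x')+m$.
\end{proof}

Put $B:=C_1\Lambda$. Given $0<\eta\le1/2$ and an integer $j\ge0$, define
\begin{equation}\label{eq:levels}
\tau_j:=2^{-j}\eta,\qquad N_j:=\Bigl\lceil\frac{2^{-j/4}}{120(B^2+22)\tau_j^2}\Bigr\rceil .
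\end{equation}

\begin{proposition}\label{prop:chains}
Suppose that $U_\mu(x)\ge1$ and $M\mu(x)\le\eta$. Then, for some $j\ge0$, the point $x$ lies in the interior of the smallest square of a $\tau_j$-chain of length $N_j$.
\end{proposition}

\begin{proof}
For $n\in\mathbb Z$ put $m_n:=\mu(B(x,2^{-n}))$ and $\Theta_n:=2^nm_n\le\eta$. Let $K_n$ be the integral of $c(x,y,z)^2\,d\mu(y)\,d\mu(z)$ over the pairs with
\[
2^{-n-1}\le\max(|y-x|,|z-x|)<2^{-n}.
\]
Then $\sum_nK_n=c_\mu(x)^2\ge1/4$, and $K_n\le16\Theta_n^2$ by \eqref{eq:cbound}.

\emph{Step 1: doubling scales.} Call $n$ a \emph{record} if $4^nm_n\ge4^{n'}m_{n'}$ for all $n'<n$. All sufficiently negative integers are records, and every record has $m_n>0$. For a record $n$, let $n^+\le\infty$ be the next record. If $n\le n'<n^+$, then $4^{n'}m_{n'}\le4^nm_n$, that is, $\Theta_{n'}\le2^{n-n'}\Theta_n$. Hence
\[
\widetilde K_n:=\sum_{n\le n'<n^+}K_{n'}\le22\,\Theta_n^2,\qquad\sum_{n\text{ record}}\widetilde K_n\ge\frac14 .
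\]

To each record $n$ attach a square $R_n\in\mathscr D^\alpha$ satisfying \eqref{eq:third} with $r=2^{-n}$. Also attach the integer $j\ge0$ with $\tau_j/2<\Theta_n\le\tau_j$. Then $R_n$ is $\tau_j$-admissible, because
\[
\mu(\core(R_n))\ge m_n\ge\tau_j\ell(R_n)/32,\qquad
\mu(R_n)\le m_{n-5}\le4^5m_n\le64\tau_j\ell(R_n).
\]

\emph{Step 2: choice of a density and a grid.} There are four grids, and $\sum_{j\ge0}2^{-j/4}<7$. So there is a pair $(j,\alpha)$ whose set $\mathcal R$ of attached records satisfies
\[
\sum_{n\in\mathcal R}\widetilde K_n>2^{-j/4}/120 .
\]
Write $\tau:=\tau_j$. The set $\mathcal R$ is bounded below, since $\Theta_n\le2^n\|\mu\|$. Let $n_1:=\min\mathcal R$. Given $n_i$, let $n_{i+1}$ be the first element of $\mathcal R$, if there is one, such that
\[
\sum_{n\in\mathcal R,\ n_i\le n<n_{i+1}}\widetilde K_n\ge B^2\tau^2 .
\]
Each term is at most $22\tau^2$. So each block, including a final incomplete one, has sum at most $(B^2+22)\tau^2$. By \eqref{eq:levels}, the indices $n_1<\dots<n_{N_j}$ are all defined.

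\emph{Step 3: the chain.} The squares $Q_i:=R_{n_i}$ lie in one grid, have decreasing sizes and contain $x$ in their interiors. So they are strictly nested. Fix $i<N_j$, and put $\nu:=\mu|_{B(x,2^{-n_i})}$ and $t:=2^{-n_{i+1}}$. The double integral in Lemma \ref{lem:stable} equals $\sum_{n_i\le n<n_{i+1}}K_n$, which is at least $B^2\tau^2$. Every $x'\in\overline{Q_{i+1}}$ has $|x-x'|\le32t$. Hence
\[
U_{\mu|_{Q_i}}(x')\ge U_\nu(x')\ge B\tau/C_1=\Lambda\tau,
\]
which says that $Q_{i+1}\prec Q_i$.
\end{proof}

\section{Uniformly Disconnected Sets}\label{sec:disconnected}

Here the gap functions are explicit, and Proposition \ref{prop:branch} becomes the series--parallel law for an electrical network.

\begin{proof}[Proof of Theorem \ref{thm:disconnected}]
We may assume that $\diam E>0$. Put $t_n:=4^{-n}\diam E$.

\emph{Step 1: the cells.} To each $t_n$-component $S$ associate the cell of depth $n$
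\[
Q:=\{x:\dist(x,S)<t_n/2\},\qquad\ell(Q):=Dt_n .
\]
Cells of equal depth are disjoint, and there is one cell of depth $0$, the root. The children of $Q$ are the cells of the $t_{n+1}$-components inside $S$. The function
\[
\varphi_Q(x):=\min\bigl\{(t_n/2-\dist(x,S))_+,\ t_n/4\bigr\}
\]
equals $t_n/4$ on every child. So all children are central, with $\kappa=1/(4D)$.

\emph{Step 2: conductances.} Fix $N$ and put $\beta:=c_0\eta^2/3$. Define $b(Q):=\ell(Q)^k$ at depth $N$. At smaller depths, define
\begin{equation}\label{eq:network}
\frac1{b(Q)}:=\frac1{s(Q)}+\frac\beta{\ell(Q)^k},\qquad s(Q):=\sum_{Q'\text{ child}}b(Q').
\end{equation}
Let $b_N$ be the value at the root. Declare the maximal cells with $b(Q)\ge\ell(Q)^k$ to be terminal, and delete their descendants. The terminal cells cover all cells of depth $N$.

We claim that $y(Q)\le C_0b(Q)$. This is clear for terminal cells. A non-terminal cell has $b(Q)<\ell^k$, where $\ell:=\ell(Q)$, and hence $s:=s(Q)\le2\ell^k$. By induction,
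\[
y(Q)\le g_Q(C_0s)\le C_0\Bigl(s-\frac{\beta s^2}{\ell^k}\Bigr)\le C_0b(Q).
\]
Mollifying $h$ and using \eqref{eq:mollify}, we obtain
\begin{equation}\label{eq:finiteN}
\E\,\bigl|(P+\tilde he_1)\bigl(\{x:\dist(x,E)<t_N/2\}\bigr)\bigr|\le2C_0b_N .
\end{equation}

\emph{Step 3: comparison with capacity.} Return to the full tree of depth $N$. Let $\nu_N$ be a probability measure on $E$ with $\nu_N(Q')=\nu_N(Q)b(Q')/s(Q)$ for each child $Q'$ of each cell $Q$. By \eqref{eq:network},
\[
\sum_{Q'\text{ child}}\frac{\nu_N(Q')^2}{b(Q')}=\frac{\nu_N(Q)^2}{b(Q)}-\beta\,\frac{\nu_N(Q)^2}{\ell(Q)^k}.
\]
Summing over the tree gives
\begin{equation}\label{eq:flow}
\beta\sum_{\operatorname{depth}Q<N}\frac{\nu_N(Q)^2}{\ell(Q)^k}\le\frac1{b_N}.
\end{equation}
Suppose that $b_\infty:=\liminf b_N>0$, and let $\nu$ be a weak subsequential limit of the $\nu_N$. The sets $Q\cap E$ are open and closed in $E$, so $\sum_Q\nu(Q)^2\ell(Q)^{-k}\le(\beta b_\infty)^{-1}$. Points of $E$ in different cells of depth $n+1$ are more than $t_{n+1}$ apart. Therefore
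\[
|x-y|^{-k}\le(4D)^k\sum_{Q\ni x,y}\ell(Q)^{-k}\qquad(x,y\in E).
\]
It follows that $b_\infty\le(4D)^k\beta^{-1}\Capa_k(E)$, and this is trivial if $b_\infty=0$. So some $N$ has $b_N\le(4D)^k\beta^{-1}A$, and \eqref{eq:finiteN} proves the theorem.
\end{proof}

\section{Smoother Perturbations}\label{sec:smooth}

In Theorem \ref{thm:equiv}, the implications $(2)\Rightarrow(1)\Rightarrow(3)$ are trivial. Throughout this section we assume that (2) fails, and we construct a counterexample to (3). The construction is an iterated replacement, in the spirit of \cite{Mat86}.

\subsection{A building block}

\begin{lemma}\label{lem:block}
For every $\varepsilon>0$ there is a finite union $F$ of closed discs with $\gamma(F)\le\varepsilon$ and $|\pi_\theta(F)|\ge1$ for all $\theta$.
\end{lemma}

\begin{proof}
Given $R$, choose a compact $F_0$ with $\Fav(F_0)>R\gamma(F_0)$. By outer regularity, we may take $F_0$ to be a finite union of closed discs. Then $|\pi_\theta(F_0)|$ is continuous in $\theta$. So, for large $q$, the rotations of $F_0$ by the angles $2\pi i/q$, $0\le i<q$, have projections of total length at least $q\Fav(F_0)/2$ in each direction.

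Place these $q$ copies at the vertices of a regular polygon so large that no line meets three of them. Every projection of the union has length at least $q\Fav(F_0)/4$. Its capacity is $\lesssim q\gamma(F_0)$, by semiadditivity. Rescale, and take $R$ large.
\end{proof}

\subsection{The replacement step}
Let $\mathcal K_n$ be the family of $n$-bilipschitz $C^{1,\omega}$ diffeomorphisms with $|\phi(0)|\le n$ and $C_\phi\le n$. By Arzel\`a--Ascoli, it is compact for locally uniform convergence of the maps and their derivatives.

\begin{lemma}\label{lem:replace}
Let $G$ be a finite union of closed discs, $n\ge1$ and $\varepsilon\in(0,1)$. There is a finite union of closed discs $G'\subset G$ with $\gamma(G')\le\varepsilon$ and
\[
\Fav(\phi(G'))\ge(1-\varepsilon)\Fav(\phi(G))\qquad\text{for all }\phi\in\mathcal K_n .
\]
\end{lemma}

\begin{proof}
Constants may depend on $G$ and $n$. We identify lines with pairs $(\theta,s)$, measured by $d\sigma\,ds$.

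\emph{Step 1: choice of parameters.} For $\phi\in\mathcal K_n$, let $p_\phi(\theta,\cdot)$ be the density of the image of Lebesgue measure on $G$ under $\pi_\theta\circ\phi$. Let $G_t$ be obtained by decreasing the radius of each disc of $G$ by $t$. Then $p_\phi\gtrsim t$ on the lines that meet $\phi(G_t)$, and $\Fav(\phi(G))-\Fav(\phi(G_t))\lesssim t$. Also $\Fav(\phi(G))\gtrsim1$. So there is $\delta>0$, independent of $\phi$, such that the set of lines $\{p_\phi\ge\delta\}$ has measure at least $(1-\varepsilon/4)\Fav(\phi(G))$.

We next take $\lambda$ large, then $F$ from Lemma \ref{lem:block} with $\lambda\gamma(F)$ small, and finally $\rho$ small. Put
\[
\mathcal Z:=\bigl\{z\in\sqrt{\rho/\lambda}\;\mathbb Z^2:z+\rho F\subset G\bigr\},\qquad G':=\mathcal Z+\rho F .
\]
Since $\#\mathcal Z\lesssim\lambda/\rho$, semiadditivity gives $\gamma(G')\lesssim\lambda\gamma(F)$. So $\gamma(G')\le\varepsilon$, by the choice of $F$.

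If the lemma fails for arbitrarily small $\rho$, there are $\rho\to0$ and $\phi_\rho\to\phi$ in $\mathcal K_n$ with
\begin{equation}\label{eq:fail}
\Fav(\phi_\rho(G'))<(1-\varepsilon)\Fav(\phi_\rho(G)).
\end{equation}
Below, $O(\cdot)$ constants may also depend on $F$ and $\lambda$, while $\lesssim$ constants may not.

\emph{Step 2: a second moment.} For $z\in\mathcal Z$, the set $S_z(\theta):=\pi_\theta(\phi_\rho(z+\rho F))$ is a union of $O(1)$ intervals within $O(\rho)$ of $\pi_\theta(\phi_\rho(z))$. Linearizing $\phi_\rho$ at $z$ moves their endpoints by $o(\rho)$, uniformly in $z$ and $\theta$. Hence $|S_z(\theta)|\gtrsim\rho$ for small $\rho$. Define
\[
\psi_z(\theta,s):=\frac\rho{|S_z(\theta)|}\mathbf 1_{S_z(\theta)}(s),\qquad W:=\sum_{z\in\mathcal Z}\psi_z .
\]
Then $\psi_z\lesssim1$ and $\int\psi_z\,ds=\rho$, so $\sum_z\|\psi_z\|_2^2\lesssim\lambda$.

Let $z\ne z'$ and $v:=\phi_\rho(z)-\phi_\rho(z')$, so that $\rho/|v|=O(\sqrt\rho)$. The product $\psi_z\psi_{z'}$ vanishes unless $\theta$ is within $O(\rho/|v|)$ of one of the two unit normals to $v$. Over each of these arcs, the profile $s\mapsto\psi_z(\theta,s+\pi_\theta(\phi_\rho(z)))$ changes by $O(\rho^2/|v|)$ in $L^1$, and likewise for $z'$. Freezing both profiles and using $\pi_\theta(v)$ as the variable of integration gives
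\[
\langle\psi_z,\psi_{z'}\rangle=\frac{\rho^2}{\pi|v|}\bigl(1+O(\sqrt\rho)\bigr).
\]
The sum over $z\ne z'$ is a Riemann sum with an integrable singularity. It converges to
\[
\frac{\lambda^2}\pi\iint_{G\times G}\frac{dx\,dy}{|\phi(x)-\phi(y)|}=\lambda^2\|p_\phi\|_2^2,
\]
where the equality is the usual identity between Riesz energy and $L^2$ norms of projections.

Testing against continuous functions shows that $W\to\lambda p_\phi$ weakly in $L^2$. Hence
\[
\limsup_{\rho\to0}\|W-\lambda p_\phi\|_2^2\lesssim\lambda .
\]
So the lines with $p_\phi\ge\delta$ and $W=0$ have measure $\lesssim(\lambda\delta^2)^{-1}$ for small $\rho$. Every line with $W>0$ meets $\phi_\rho(G')$. If $\lambda$ was chosen large enough, then
\[
\liminf_{\rho\to0}\Fav(\phi_\rho(G'))\ge(1-\varepsilon/2)\Fav(\phi(G)).
\]
Since $\Fav(\phi_\rho(G))\to\Fav(\phi(G))$, this contradicts \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
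Let $G^0$ be the closed unit disc. Obtain $G^n\subset G^{n-1}$ from Lemma \ref{lem:replace}, with the family $\mathcal K_n$ and $\varepsilon=2^{-n}$. The set $E:=\bigcap_nG^n$ has $\gamma(E)=0$. Every bilipschitz $C^{1,\omega}$ diffeomorphism $\phi$ lies in $\mathcal K_n$ for all $n$ beyond some $m$. Therefore
\[
\Fav(\phi(E))=\lim_{n\to\infty}\Fav(\phi(G^n))\ge\Fav(\phi(G^m))\prod_{n>m}(1-2^{-n})>0,
\]
and (3) fails.
\end{proof}

\section{The Exponent Calculation and Principal Examples}\label{sec:exponent}

\subsection{Completion of the planar theorem}\label{subsec:sum}
Different densities will receive independent perturbations, which we simply add. This is possible because Proposition \ref{prop:level} allows an arbitrary Lipschitz function $P$.

\begin{proof}[Proof of Theorem \ref{thm:planar}]
By Theorem \ref{thm:tolsa}, there is a measure $\mu$ with $U_\mu\ge1$ on $E$ and $\|\mu\|\le C_TA$. Let $x\in E$. If $M\mu(x)>\eta$, then $x$ is the centre of a ball with $\mu(B(x,r))>\eta r$. Otherwise, Proposition \ref{prop:chains} places $x$ in the interior of the smallest square of a $\tau_j$-chain of length $N_j$, in some grid $\mathscr D^\alpha$. By compactness, finitely many of these balls and squares cover $E$.

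By Vitali's covering lemma, the chosen balls are covered by the triples of a disjoint subfamily, whose radii sum to at most $\|\mu\|/\eta$. Their image under any $2$-Lipschitz function has measure at most $12\|\mu\|/\eta$.

Group the chosen chains according to $(j,\alpha)$, and apply Proposition \ref{prop:level} to each group. Let $h_{j,\alpha}$ be the resulting function \eqref{eq:h}, with $\eta$ replaced by
\[
\eta_j:=2^{-j/4}\eta/28,
\]
and with independent signs for different groups. The finite sum $\sum_{j,\alpha}h_{j,\alpha}$ is $\eta$-Lipschitz. Let $h$ be its mollification at a scale below the size of every cell. Then $h$ is simple and smooth, $|\nabla h|\le\eta$, and its law does not depend on $P$.

Fix a $1$-Lipschitz $P$ and a group $(j,\alpha)$, and condition on the signs of all other groups. The function
\[
P':=P+\sum_{(j',\alpha')\ne(j,\alpha)}h_{j',\alpha'}
\]
is $2$-Lipschitz. As in \eqref{eq:mollify}, $P+h$ maps each terminal cell $T$ of the group into the interval $B_T$ defined by $P'$ and $h_{j,\alpha}$. By Proposition \ref{prop:level} and \eqref{eq:levels}, the image of the union of these cells has expected measure
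\[
\lesssim\frac{\|\mu\|}{\eta_j^2\tau_jN_j}
\lesssim\|\mu\|\cdot\frac{2^{j/2}}{\eta^2}\cdot2^{j/4}\tau_j
=2^{-j/4}\,\frac{\|\mu\|}\eta .
\]
Summing over $j$ and $\alpha$, and adding the contribution of the balls, gives $\E|(P+h)(E)|\lesssim A/\eta$.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:quant}.

\subsection{The theorem of Chang and Tolsa}\label{subsec:CT}
Theorem \ref{thm:planar} has consequences for unperturbed sets. Let $I\subset\mathbb S^1$ be an arc of length $|I|\le1$. Suppose that a probability measure $\nu$ on $E$ has projections with densities $\nu_\theta$ satisfying
\[
\mathcal E:=\int_I\|\nu_\theta\|_2^2\,d\theta<\infty .
\]
We recover the main planar result of \cite{CT}, in the form $\gamma(E)\gtrsim|I|^2/\mathcal E$.

Let $I'$ be the middle third of $I$, put $\eta:=|I|/20$, and let $h$ be any $\eta$-Lipschitz function. For $v=x-y$ and $r>0$, we claim that
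\[
\bigl|\{\theta\in I':|\pi_\theta(v)+h(x)-h(y)|\le r\}\bigr|\lesssim\bigl|\{\theta\in I:|\pi_\theta(v)|\le2r\}\bigr| .
\]
If $v\ne0$ has a unit normal within $|I|/6$ of $I'$, then the left side is $\lesssim\min(|I|,r/|v|)$, and the right side is $\gtrsim$ the same quantity. Otherwise $|\pi_\theta(v)|\ge2\eta|v|$ on $I'$, and the first set is contained in the second. This proves the claim.

Integrated against $\nu\times\nu$, the right side is at most $4r\mathcal E$. By \eqref{eq:pairs}, Fatou's lemma and Cauchy--Schwarz,
\[
\int_{I'}|(\pi_\theta+h)(E)|\,d\theta\gtrsim|I|^2/\mathcal E .
\]
For the random $h$ of Theorem \ref{thm:planar}, the expectation of the left side is $\lesssim|I|A/\eta\lesssim A$. Let $A\downarrow\gamma(E)$.

\subsection{The $2^d$-corner Cantor set}
Let $E\subset\R^d$ be the $2^d$-corner Cantor set of \cite{Mar}. It is uniformly disconnected. In the notation of Section \ref{sec:disconnected}, with $k=1$, the cells of each depth have total size $O_d(1)$. By Cauchy--Schwarz, each depth contributes $\gtrsim_d1$ to the sum in \eqref{eq:flow}. Hence $b_N\lesssim_d(\eta^2N)^{-1}$.

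Let $E(\delta)$ be the $\delta$-neighbourhood of $E$, with $\delta$ small. Use \eqref{eq:finiteN} with $d$ independent copies of $\tilde h$, as in the proof of Theorem \ref{thm:quant}. We obtain a smooth diffeomorphism $\phi$ with $\|D\phi-I\|\le\eta$ and
\[
\Fav(\phi(E(\delta)))\lesssim_d\frac1{\eta^2\log(1/\delta)} .
\]
This matches the order of Mattila's lower bound \cite{Mat90}. For $d=2$ the perturbation cannot be omitted, since Bateman and Volberg \cite{BV} proved that $\Fav(E(\delta))\gtrsim\log\log(1/\delta)/\log(1/\delta)$.

\section*{Future Directions}
The conjecture \eqref{eq:QV} asks for Theorem \ref{thm:quant} at $\eta=0$, after averaging in $\theta$. The averaging is essential, because the four-corner set is removable and has a projection of positive length. It would be interesting to improve the factor $1/\eta$ in the averaged estimate.

A second problem is the analogue for Lipschitz harmonic capacity in $\R^d$, $d\ge3$. Removable sets may then contain segments, so Lemma \ref{lem:gap} has no direct counterpart. A third is to find the exact threshold of Theorem \ref{thm:threshold} for sets that are not uniformly disconnected.

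\subsection*{Parameter table}
\begin{center}
\small
\begin{tabularx}{\textwidth}{@{}llX@{}}
\toprule
Parameter & Role & Value or restriction\\
\midrule
$\eta$ & Lipschitz size of the perturbation & $0<\eta\le1/2$\\
$\Lambda$ & Potential threshold in $\prec$ & $6400\,C_T$\\
$\kappa$ & Relative height of a gap function & $(100\,C_T)^{-1}$ in Section \ref{sec:curvature}\\
$B$ & Curvature per link of a chain & $C_1\Lambda$\\
$\tau_j$ & Density level & $2^{-j}\eta$\\
$N_j$ & Chain length at level $j$ & $\gtrsim2^{-j/4}\tau_j^{-2}$\\
$\eta_j$ & Share of the perturbation at level $j$ & $2^{-j/4}\eta/28$\\
\bottomrule
\end{tabularx}
\end{center}

\end{document}
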